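\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Endpoint Fourier restriction for curves]
{A direct proof of the endpoint Fourier restriction theorem for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the endpoint restriction theorem of Bak, Oberlin
and Seeger for nondegenerate curves in $\R^d$, $d\ge3$, and of its version
for oscillatory integral operators. For the moment curve we need only
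Plancherel's theorem and the Hardy--Littlewood maximal theorem. The same
argument gives uniform endpoint bounds with affine arclength measure for
monomial curves and for polynomial curves of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d\ge 2$, write $\widehat g(\xi)=\int_{\R^d}g(x)e^{-i\inn{x}{\xi}}dx$,
and let
\[
\cR g(t)=\widehat g(t,t^2,\dots,t^d),\qquad t\in\R,
\]
be the restriction operator for the moment curve. Its critical exponents are
\[
p_d=\frac{d^2+d+2}{d^2+d},\qquad q_d=p_d'=\frac{d^2+d+2}{2}.
\]
Indeed, $\cR$ maps $L^p(\R^d)$ to $L^r(\R)$ exactly when $1\le p<p_d$ and
$p'=d(d+1)r/2$. The positive result was proved by Zygmund \cite{Z} in the
plane and by Drury \cite{D} in all dimensions, following work of Prestini
\cite{Pr} and Christ \cite{Ch} on smaller ranges. That $p<p_d$ is necessary
comes from \cite{ACK}. In the plane not even a restricted weak type estimate
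survives at $p=p_2$, see \cite{BCSS}. Bak, Oberlin and Seeger discovered that
higher dimensions behave differently.

\begin{theorem}[{\cite[Theorem 1.1]{BOS1}}]\label{restr}
For $d\ge3$ the operator $\cR$ is bounded from $L^{p_d,1}(\R^d)$ to
$L^{p_d}(\R)$.
\end{theorem}

The proof in \cite{BOS1} refines Drury's method of offspring curves. It
bootstraps the best constant over a class of operators, which requires a
stability lemma proved by rescaling. It also uses a sublevel set estimate for
the Vandermonde determinant, Bourgain's interpolation argument, the
$r$-convexity of $L^{r,\infty}$ for $r<1$, and multilinear interpolation for
a product of $dq_d$ factors. The later proof in \cite{BOS3} rests on offspring
curves and on an interpolation theorem for multilinear operators on
vector-valued sequence spaces.

Other approaches are known, but they do not reach the endpoint. Ham and Lee
\cite{HL} replace offspring curves by the induction on scales of Bourgain and
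Guth \cite{BG}, and obtain the estimates off the critical line. Cuenin, Denson
and Hickman \cite{CDH} recover the $L^2$ restriction theorem by a Stein--Tomas
argument. Jeong and Oh \cite{JO} derive from wave envelope estimates the
$L^{q_d}$ extension bound on balls of radius $R$, with a loss of $R^\eps$.

Our purpose is to prove Theorem \ref{restr} directly, with no bootstrap,
offspring curves, rescaling or multilinear interpolation. To estimate the
adjoint operator on a function $f$, we cut the line into intervals on which
$|f|$ has integral $\delta$. At each point $x$ we look at the $2d$-th largest
of the contributions of these intervals. Summed over dyadic $\delta$, these
quantities control the operator pointwise. Each of them is dominated by
products of $d$ separated pieces, and so can be estimated in $L^{2d}$ by
Plancherel's theorem. The resulting series is geometric because $q_d>2d$.

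The argument uses nothing about the operator beyond a bound for its kernel
and one $d$-linear $L^2$ inequality. It therefore applies as well to
\[
T_\la f(x)=\int e^{i\la\phi(x,t)}a(x,t)f(t)\,dt .
\]
Here $\Omega\subset\R^d$ is open, $I$ is an interval,
$a\in C_c^\infty(\Omega\times I)$, and $\phi\in C^\infty(\Omega\times I)$ is
real and satisfies the condition of Bak and Lee \cite{BL},
\begin{equation}\label{nondeg}
\det\big(\partial_t\nabla_x\phi,\ \partial_t^2\nabla_x\phi,\ \dots,\
\partial_t^d\nabla_x\phi\big)\ne0\quad\text{on }\Omega\times I .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BOS1}}]\label{osc}
Let $d\ge3$ and assume \eqref{nondeg}. There is a constant $C$ such that for
all $\la>0$ and $f\in L^{q_d}(I)$
\begin{align}
\|T_\la f\|_{L^{q_d,\infty}(\R^d)}&\le C(1+\la)^{-d/q_d}\|f\|_{q_d},
\label{weak}\\
\|T_\la f\|_{L^{q_d}(\R^d)}&\le
C(\log(2+\la))^{1/q_d}(1+\la)^{-d/q_d}\|f\|_{q_d}.\label{strong}
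\end{align}
\end{theorem}

A small change in the proof handles degenerate curves $\gamma$, equipped with
the affine arclength measure $w(t)\,dt$, where
\[
w=|\tau|^{2/(d^2+d)},\qquad \tau=\det(\gamma',\dots,\gamma^{(d)}).
\]

\begin{theorem}\label{affine}
Let $d\ge3$. The inequality
\begin{equation}\label{affineq}
\Big(\int_I|\widehat g(\gamma(t))|^{p_d}w(t)\,dt\Big)^{1/p_d}
\le C\|g\|_{L^{p_d,1}(\R^d)}
\end{equation}
holds for Schwartz functions $g$ in the following cases:

(i) $\gamma(t)=(t^{a_1},\dots,t^{a_d})$ with arbitrary real $a_i$,
$I=(0,\infty)$, and $C=C(d)$;

(ii) $\gamma$ is a polynomial of degree at most $N$, $I=\R$, and $C=C(d,N)$.
\end{theorem}

Part (i) is due to Bak, Oberlin and Seeger \cite{BOS3}. It contains Theorem
1.4 of \cite{BOS1} and, by interpolation with the $L^1\to L^\infty$ bound,
the case $d\ge3$ of their Theorem 1.3. (For the planar case see Sj\"olin
\cite{Sj}.) Part (ii) was proved in \cite{BOS3} for curves
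$(t,\dots,t^{d-1},P(t))$. For general polynomial curves Stovall \cite{St}
obtained the range $p<p_d$ and left the endpoint open; we have not found it
in the literature. Our proofs of Theorems \ref{restr} and \ref{osc} use only
textbook facts. For Theorem \ref{affine} we also quote Jacobian estimates of
Drury and Marshall \cite{DM} and of Dendrinos and Wright \cite{DW}.

\medskip
{\it Structure of the paper:} \S\ref{prelim} contains three elementary
lemmas, and \S\ref{main} completes the proof of Theorem \ref{restr}. Theorem
\ref{osc} is proved in \S\ref{oscsect} and Theorem \ref{affine} in
\S\ref{affsect}.

\medskip
{\it Acknowledgement.} The $d$-linear use of Plancherel's theorem goes back
to \cite{Pr}, \cite{Ch}, \cite{D}. Reducing a linear estimate to separated
products is the idea of \cite{BG}, and its adaptation to curves in \cite{HL}
is the closest precedent for our argument. Discarding a bounded number of the
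largest pieces is in the spirit of Guth's broad norms \cite{Gu}. Dyadic
intervals of equal mass are the device of Christ and Kiselev \cite{CK}. The
use of symmetric functions as coordinates in \S\ref{oscsect} follows
H\"ormander \cite{H} and \cite{BL}.

\section{Preliminaries}\label{prelim}

From now on $d\ge3$, $p=p_d$ and $q=q_d$. Let
\[
\Delta=\{t\in\R^d:t_1<\dots<t_d\},\qquad V(t)=\prod_{i<j}(t_j-t_i).
\]
We call $f_1,\dots,f_d\in L^2(\R)$ {\it ordered} if the product of their
supports is a compact subset of $\Delta$. We denote by $Mf(t)$ the supremum
of the averages of $|f|$ over compact intervals containing $t$. Thus
$|f|\le Mf$ a.e., and $\|Mf\|_q\lc\|f\|_q$. In this section and the next,
implicit constants depend only on $d$.

\medskip
{\bf The $L^2$ identity.} Let
$\cE f(x)=\int e^{-i(x_1t+\dots+x_dt^d)}f(t)\,dt$.

\begin{lemma}\label{planch}
If $f_1,\dots,f_d$ are ordered, then
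\[
\Big\|\prod_{i=1}^d\cE f_i\Big\|_2^2
=\frac{(2\pi)^d}{d!}\int_\Delta\prod_{i=1}^d|f_i(t_i)|^2\,\frac{dt}{V(t)} .
\]
\end{lemma}

\begin{proof}
Put $y_j(t)=t_1^j+\dots+t_d^j$ and $y=(y_1,\dots,y_d)$. By Newton's
identities $y(t)$ determines the polynomial with roots $t_1,\dots,t_d$, so
$y$ is one-to-one on $\Delta$. Its Jacobian is $d!\,V$. Hence $\prod\cE f_i$
is the Fourier transform of the function which equals
$\prod f_i(t_i)/(d!\,V(t))$ at $y(t)$, $t\in\Delta$, and vanishes off
$y(\Delta)$. Apply Plancherel's theorem and change variables back.
\end{proof}

{\bf The largest terms of a sequence.} The next lemma takes the place of an
induction on scales. Terms are counted with multiplicity.

\begin{lemma}\label{largest}
Let $m\ge1$. For $k=0,1,\dots$ let $(a_{k,\nu})_{\nu\ge0}$ be a finitely
supported nonnegative sequence, and let $b_k$ be its $m$-th largest term. If
$a_{k+1,\nu}\le a_{k,2\nu}+a_{k,2\nu+1}$ for all $k,\nu$, then
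\[
\sup_{k,\nu}a_{k,\nu}\le m\max_\nu a_{0,\nu}+m\sum_{k\ge0}b_k .
\]
\end{lemma}

\begin{proof}
Let $S_k$ be the sum of the $m$ largest terms of the $k$-th sequence. By
hypothesis $S_{k+1}$ is at most a sum of $2m$ terms $a_{k,\nu}$ with distinct
indices $\nu$. The $m$ largest of these add up to at most $S_k$, and each of
the others is at most $b_k$. Thus $S_{k+1}\le S_k+mb_k$. Since
$S_0\le m\max_\nu a_{0,\nu}$ and $a_{k,\nu}\le S_k$, the lemma follows.
\end{proof}

{\bf A Vandermonde sum.} Let $\cN$ be the set of $n\in\mathbb Z^d$ with
$n_1\ge1$ and with gaps $h_i:=n_{i+1}-n_i\ge2$ for $1\le i<d$.

\begin{lemma}\label{vand}
For every nonnegative sequence $(c_\nu)$,
\[
\sum_{n\in\cN}\frac{c_{n_1}\cdots c_{n_d}}{V(n)}
\le\sum_{n\in\cN}\frac{c_{n_1}\cdots c_{n_d}}{h_1\cdots h_{d-1}(n_d-n_1)}
\lc\sum_\nu c_\nu^d .
\]
\end{lemma}

\begin{proof}
All factors of $V(n)$ are at least $1$. As $d\ge3$, the factor $n_d-n_1$ is
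not one of the gaps, and the first inequality follows. Next,
$n_d-n_1\ge(h_1\cdots h_{d-1})^{1/(d-1)}$. For fixed gaps, H\"older's
inequality bounds the sum of $c_{n_1}\cdots c_{n_d}$ over $n_1$ by
$\sum c_\nu^d$. Finally $\sum_{h\ge1}h^{-d/(d-1)}<\infty$, so we can sum in
each gap.
\end{proof}

\section{Proof of Theorem \ref{restr}: the weak type estimate}\label{main}

\begin{proposition}\label{key}
Let $Tf(x)=\int K(x,t)f(t)\,dt$, where $K$ is measurable on $\R^d\times\R$
and $|K|\le1$. Suppose that
\begin{equation}\label{hyp}
\Big\|\prod_{i=1}^dTf_i\Big\|_2^2
\le A\int_\Delta\prod_{i=1}^d|f_i(t_i)|^2\,\frac{dt}{V(t)}
\end{equation}
whenever $f_1,\dots,f_d$ are ordered. Then
$\|Tf\|_{q,\infty}\lc A^{1/q}\|f\|_q$ for all compactly supported
$f\in L^q(\R)$.
\end{proposition}

\begin{proof}
Let $u(t)=\int_{-\infty}^t|f|$. For $\delta>0$ and $\nu=0,1,\dots$ set
\[
I_{\delta,\nu}=\{t:\nu\delta\le u(t)<(\nu+1)\delta\},\qquad
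f_{\delta,\nu}=f\chi_{I_{\delta,\nu}} .
\]
For fixed $\delta$ these intervals partition $\R$, only finitely many are
nonempty, and $\|f_{\delta,\nu}\|_1\le\delta$. Define
\[
B_\delta(x)=\text{the $2d$-th largest of the numbers }
|Tf_{\delta,\nu}(x)|,\quad\nu\ge0 .
\]
We have $f_{2\delta,\nu}=f_{\delta,2\nu}+f_{\delta,2\nu+1}$ and
$|Tf_{\delta,\nu}|\le\delta$. Also $f_{2^k\delta,0}=f$ for large $k$. Lemma
\ref{largest}, with $m=2d$ and $a_{k,\nu}=|Tf_{2^k\delta,\nu}(x)|$, therefore
gives
\begin{equation}\label{pointwise}
|Tf(x)|\le2d\,\delta+2d\sum_{k\ge0}B_{2^k\delta}(x).
\end{equation}
We claim that for every $\delta>0$
\begin{equation}\label{claim}
\|B_\delta\|_{2d}^{2d}\lc A\,\delta^{2d-q}\|f\|_q^q .
\end{equation}
Since $q-2d=(d-1)(d-2)/2>0$, this implies the proposition. Indeed, by
\eqref{pointwise} and the inequalities of Chebyshev and Minkowski,
\[
\meas\{|Tf|>4d\,\delta\}
\le\delta^{-2d}\Big(\sum_{k\ge0}\|B_{2^k\delta}\|_{2d}\Big)^{2d}
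\lc A\,\delta^{-q}\|f\|_q^q .
\]

To prove \eqref{claim}, fix $x$ and list in increasing order $2d$ indices
$\nu$ for which $|Tf_{\delta,\nu}(x)|\ge B_\delta(x)$. The second, fourth,
\dots, $2d$-th of them form an element of $\cN$. Hence
\begin{equation}\label{broad}
B_\delta(x)^{2d}\le\sum_{n\in\cN}\prod_{i=1}^d|Tf_{\delta,n_i}(x)|^2 .
\end{equation}
Let $n\in\cN$. Since $u$ is continuous and nondecreasing, the functions
$f_{\delta,n_i}$ are ordered. If $t_i\in I_{\delta,n_i}$ for each $i$, then
for $i<j$
\begin{equation}\label{sep}
\frac\delta2\,(n_j-n_i)\le u(t_j)-u(t_i)
\le(t_j-t_i)\sqrt{Mf(t_i)Mf(t_j)},
\end{equation}
because the average of $|f|$ over $[t_i,t_j]$ is bounded by both $Mf(t_i)$
and $Mf(t_j)$. Multiplying over all pairs, we find
\begin{equation}\label{Vcomp}
\frac1{V(t)}\lc\frac{\delta^{-d(d-1)/2}}{V(n)}
\prod_{i=1}^dMf(t_i)^{(d-1)/2}.
\end{equation}
Put $c_\nu=\int_{I_{\delta,\nu}}|f|^2(Mf)^{(d-1)/2}$. We integrate
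\eqref{broad} and use \eqref{hyp}, \eqref{Vcomp} and Lemma \ref{vand} to get
\[
\|B_\delta\|_{2d}^{2d}
\lc A\,\delta^{-d(d-1)/2}\sum_{n\in\cN}\frac{c_{n_1}\cdots c_{n_d}}{V(n)}
\lc A\,\delta^{-d(d-1)/2}\sum_\nu c_\nu^d .
\]
The measure $|f|\,dt$ gives $I_{\delta,\nu}$ mass at most $\delta$. By
H\"older's inequality for this measure, and because $d+1+d(d-1)/2=q$,
\[
c_\nu^d\le\delta^{d-1}\int_{I_{\delta,\nu}}|f|^{d+1}(Mf)^{d(d-1)/2}
\le\delta^{d-1}\int_{I_{\delta,\nu}}(Mf)^q .
\]
Thus $\sum c_\nu^d\lc\delta^{d-1}\|f\|_q^q$ by the maximal theorem. As
$d-1-d(d-1)/2=2d-q$, this proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restr}]
By Lemma \ref{planch} the proposition applies to $\cE$. If $g$ is a Schwartz
function and $f\in L^q(\R)$ has compact support, then
\[
\Big|\int_\R f\,\cR g\Big|=\Big|\int_{\R^d}g\,\cE f\Big|
\lc\|g\|_{p,1}\|\cE f\|_{q,\infty}\lc\|g\|_{p,1}\|f\|_q .
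\]
Taking the supremum over $\|f\|_q\le1$ gives $\|\cR g\|_p\lc\|g\|_{p,1}$.
\end{proof}

\noindent{\it Remark:} The assumption $d\ge3$ was used to sum two series, the
one over the gaps in Lemma \ref{vand} and the one over $k$ in
\eqref{pointwise}. For $d=2$ both just fail to converge.

\section{Proof of Theorem \ref{osc}}\label{oscsect}

We need \eqref{hyp} for $T_\la$. An $L^2$ estimate of this kind is quoted in
\cite{BOS1} from \cite{BL}; we include a proof. The power sums $y_j$ and the
map $y=(y_1,\dots,y_d)$ are those of Lemma \ref{planch}.

\begin{lemma}\label{sym}
Let $0<\eps\le1$, let $\psi\in C^{2d}[0,\eps]$ be real, let
$s,t\in[0,\eps]^d$, and put $z=y(t)-y(s)$. Then
\[
\Big|\sum_{i=1}^d\big(\psi(t_i)-\psi(s_i)\big)
-\sum_{j=1}^d\frac{\psi^{(j)}(0)}{j!}\,z_j\Big|
\le C_d\,\eps\,\|\psi\|_{C^{2d}}|z| .
\]
\end{lemma}

\begin{proof}
We may assume that $\|\psi\|_{C^{2d}}=1$ and, by continuity, that the $2d$
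points $s_i,t_i$ are distinct. Let $P(r)=\sum_{j<2d}\beta_jr^j$ agree with
$\psi$ at these points. By Rolle's theorem $(\psi-P)^{(j)}$ has a zero in
$[0,\eps]$ for each $j<2d$, while $|(\psi-P)^{(2d)}|\le1$. Successive
integration gives $|(\psi-P)^{(j)}|\le\eps^{2d-j}$, so that
$|\beta_j-\psi^{(j)}(0)/j!|\le\eps$ and $|\beta_j|\le2$. Now
\[
\sum_{i=1}^d\big(\psi(t_i)-\psi(s_i)\big)
=\sum_{j=1}^{2d-1}\beta_j\big(y_j(t)-y_j(s)\big).
\]
For $d<j<2d$ we have $y_j=Q_j(y_1,\dots,y_d)$ with a polynomial $Q_j$ which,
by homogeneity in $t$, has no constant or linear terms. Hence
$|\nabla Q_j|\le C_d\eps$ on the cube $[0,d\eps]^d$. This cube contains
$y(s)$ and $y(t)$, so $|y_j(t)-y_j(s)|\le C_d\eps|z|$ for these $j$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{weak}]
Constants may now depend on $a$ and $\phi$. We may assume that $|a|\le1$.
Choose a compact set $X\subset\Omega$ and a compact interval $I_0\subset I$
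such that $a$ is supported in $X\times I_0$. Split $I_0$ into finitely many
intervals of a small length $\eps$, independent of $\la$. It suffices to
treat one of them, which after a translation is $[0,\eps]$. So we consider
the kernel $K(x,t)=e^{i\la\phi(x,t)}a(x,t)\chi_{[0,\eps]}(t)$.

For $s,t\in[0,\eps]^d$ let $z=y(t)-y(s)$ and
$\Psi(x)=\sum_i(\phi(x,t_i)-\phi(x,s_i))$. Lemma \ref{sym}, applied to
$\partial_x^\alpha\phi(x,\cdot)$, shows that for $x\in X$
\[
|\partial^\alpha\Psi(x)|\le C_\alpha|z|,\qquad
\nabla\Psi(x)=\sum_{j=1}^d\frac{z_j}{j!}\,\partial_t^j\nabla_x\phi(x,0)
+O(\eps|z|).
\]
Condition \eqref{nondeg} holds uniformly on $X\times I_0$. Thus
$|\nabla\Psi|\gtrsim|z|$ on $X$ if $\eps$ is small enough. Integrating by
parts $d+1$ times, and recalling that $z$ is bounded, we obtain
\[
\Big|\int e^{i\la\Psi(x)}\prod_{i=1}^da(x,t_i)\overline{a(x,s_i)}\,dx\Big|
\lc\big(1+(1+\la)|z|\big)^{-d-1}.
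\]
Let $f_1,\dots,f_d$ be ordered and supported in $[0,\eps]$. Define $G$ by
$G(y(t))=\prod|f_i(t_i)|/(d!\,V(t))$ for $t\in\Delta$, and $G=0$ off
$y(\Delta)$. Expanding the square, changing variables and using Young's
inequality, we get
\[
\Big\|\prod_{i=1}^dT_\la f_i\Big\|_2^2
\lc\iint\frac{G(y)G(y')\,dy\,dy'}{(1+(1+\la)|y-y'|)^{d+1}}
\lc(1+\la)^{-d}\|G\|_2^2 .
\]
This is \eqref{hyp} with $A=C(1+\la)^{-d}$, and Proposition \ref{key} gives
\eqref{weak}.
\end{proof}

\begin{proof}[Proof of \eqref{strong}]
Let $\|f\|_q=1$. Then $T_\la f$ vanishes off $X$, and $|T_\la f|\le C_0$ for
a constant $C_0\ge1$. By \eqref{weak},
\[
\|T_\la f\|_q^q
\lc\int_0^{C_0}\alpha^{q-1}\min\{1,(1+\la)^{-d}\alpha^{-q}\}\,d\alpha
\lc(1+\la)^{-d}\log(2+\la).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{affine}}\label{affsect}

In the affine arclength parameter the Jacobians of our curves may be smaller
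than $V$, but they are bounded below by a multiple of
\[
W(t)=\prod_{i<j}\rho(t_i,t_j),\quad\text{where}\quad
\rho(s,t)=\min\{|s-t|,\sqrt{st}\},\quad s,t>0 .
\]
We first check that this is enough.

\begin{proposition}\label{keyW}
For functions supported in $[0,\infty)$, Proposition \ref{key} remains true
if $V$ is replaced by $W$ in \eqref{hyp}.
\end{proposition}

\begin{proof}
Only \eqref{Vcomp} and Lemma \ref{vand} have to be proved with $W$ in place
of $V$. If $n\in\cN$ and $t_i\in I_{\delta,n_i}$, then $t_i>0$ and
$\delta n_i\le u(t_i)\le t_iMf(t_i)$. Together with \eqref{sep} this gives
\[
\frac\delta2\,\rho(n_i,n_j)\le\rho(t_i,t_j)\sqrt{Mf(t_i)Mf(t_j)},
\]
and the analogue of \eqref{Vcomp} follows.

For $i<j$ we have $\rho(n_i,n_j)\ge\max\{1,(n_j-n_i)\sqrt{n_i/n_j}\}$.
Keeping only the pairs $(i,i+1)$ and $(1,d)$, we get
\[
\frac1{W(n)}\le\frac{n_d/n_1}{h_1\cdots h_{d-1}(n_d-n_1)}
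=\frac1{h_1\cdots h_{d-1}(n_d-n_1)}+\frac1{n_1h_1\cdots h_{d-1}} .
\]
The first term is covered by Lemma \ref{vand}. For the second, H\"older's
inequality gives $\sum_{h\ge1}c_{\nu+h}/h\lc\|c\|_{\ell^d}$ uniformly in
$\nu\ge0$, and we use this to sum in $n_d,n_{d-1},\dots,n_1$ in turn.
\end{proof}

\begin{lemma}\label{crit}
Let $I$ be an open interval and $\gamma\in C^d(I;\R^d)$, with $\tau\ne0$ on
$I$. Suppose that for some $L\ge1$:

(a) the map $t\mapsto\sum_i\gamma(t_i)$ is at most $L$-to-one on
$\Delta\cap I^d$;

(b) $|\det(\gamma'(t_1),\dots,\gamma'(t_d))|\ge
L^{-1}V(t)\prod_i|\tau(t_i)|^{1/d}$ on $\Delta\cap I^d$;

(c) there is a $C^1$ map $\sigma:I\to(0,\infty)$ with
$L^{-1}w\le|\sigma'|\le Lw$ and
\[
\rho(\sigma(s),\sigma(t))\le L|s-t|\sqrt{w(s)w(t)},\qquad s,t\in I .
\]
Then \eqref{affineq} holds with $C=C(d,L)$.
\end{lemma}

\begin{proof}
Let $\tilde\gamma=\gamma\circ\sigma^{-1}$. Since
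$|\tau|^{1/d}=w^{(d+1)/2}$, the Jacobian of
$r\mapsto\sum_i\tilde\gamma(r_i)$ at $r_i=\sigma(t_i)$ has absolute value
\[
\frac{|\det(\gamma'(t_1),\dots,\gamma'(t_d))|}{\prod_i|\sigma'(t_i)|}
\gtrsim\prod_{i<j}|t_j-t_i|\sqrt{w(t_i)w(t_j)}\gtrsim W(r).
\]
We argue as in Lemma \ref{planch}, applying the Cauchy--Schwarz inequality to
the at most $L$ preimages of a point. This shows that the kernel
$e^{-i\inn{x}{\tilde\gamma(r)}}\chi_{\sigma(I)}(r)$ satisfies the hypothesis
of Proposition \ref{keyW} with $A=C(d,L)$. By duality, as in \S\ref{main},
$\|\widehat g\circ\tilde\gamma\|_{L^p(\sigma(I))}\lc\|g\|_{p,1}$. The
substitution $r=\sigma(t)$ yields \eqref{affineq}.
\end{proof}

To verify (c) we use the inequalities
\begin{equation}\label{logmean}
\rho(s,t)\le2\sqrt{st}\,|\log(s/t)|\le2|s-t|,\qquad s,t>0 .
\end{equation}
With $|\log(s/t)|=2\theta$ they reduce to
$\min\{2\sinh\theta,1\}\le4\theta\le4\sinh\theta$.

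\begin{proof}[Proof of (i)]
Affine arclength does not depend on the parametrization, so we may take
$\gamma(t)=(e^{a_1t},\dots,e^{a_dt})$, $t\in\R$. Then
$\tau(t)=a_1\cdots a_dV(a)e^{t\sum a_i}$. We may thus assume that the $a_i$
are nonzero and distinct and, after permuting coordinates, that $a\in\Delta$.
Condition (b) follows at once from the inequality of Drury and Marshall
\cite[p.~546]{DM},
\[
\det\big(e^{a_it_j}\big)_{i,j}\ge c_d\,V(a)V(t)
\exp\Big(\frac1d\sum_ia_i\sum_jt_j\Big),\qquad a,t\in\Delta .
\]

Condition (a) holds with $L=1$ by a classical argument. Suppose that
$s,t\in\Delta$ are distinct and $\sum\gamma(s_i)=\sum\gamma(t_i)$. The step
function $S(r)=\#\{i:t_i>r\}-\#\{i:s_i>r\}$ is nonzero, integer valued and
compactly supported, with total variation at most $2d$. It therefore changes
sign at most $d-1$ times. By Laguerre's rule of signs \cite[Part V,
Ch.~1]{PS}, the function $\zeta\mapsto\int e^{\zeta r}S(r)\,dr$ has at most
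$d-1$ real zeros. But for $\zeta\ne0$ it equals
$\zeta^{-1}\sum_i(e^{\zeta t_i}-e^{\zeta s_i})$, which vanishes at
$a_1,\dots,a_d$. This is a contradiction.

Finally $w(t)=w_0e^{bt}$ for some $w_0>0$ and $b\in\R$. If $b\ne0$, then
$\sigma=w/|b|$ satisfies (c) with $L=2$, by \eqref{logmean}. If $b=0$, apply
Lemma \ref{crit} on $(-R,\infty)$ with $\sigma(t)=w_0(t+R)$, and let
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
We may assume that $\tau\not\equiv0$, and we allow constants to depend on $d$
and $N$. We use the theorem of Dendrinos and Wright \cite{DW}, as stated in
\cite[Lemma 3.1]{St}. It decomposes $\R$, up to finitely many points, into
$O(1)$ open intervals $I$. On each of them (b) holds with $L=O(1)$, and
$|\tau(t)|\approx\tau_0|t-t_0|^k$ for some $\tau_0>0$, $t_0\in\R\setminus I$
and $0\le k\le dN$.

Fix such an interval. By (b), all solutions $t\in\Delta\cap I^d$ of an
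equation $\sum\gamma(t_i)=\xi$ are nonsingular, so B\'ezout's theorem gives
(a) with $L=N^d$. After a translation and possibly a reflection we have
$I\subset(0,\infty)$ and $w(t)\approx w_0t^{b-1}$, with $w_0>0$ and $b\ge1$.
Let $\sigma(t)=w_0t^b/b$. Using both parts of \eqref{logmean},
\[
\rho(\sigma(s),\sigma(t))\le2w_0(st)^{b/2}|\log(s/t)|
\le2w_0(st)^{(b-1)/2}|s-t|,
\]
and (c) follows. We apply Lemma \ref{crit} and sum over the intervals.
\end{proof}

\end{document}
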